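# A short proof of adaptive coverage for the horseshoe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Pas, Szabó and van der Vaart showed that, in the sparse normal means model, the empirical and hierarchical Bayes credible balls of the horseshoe prior are honest confidence sets of adaptive size under an excessive-bias restriction. We give a short, self-contained proof of their theorem. The data enter through a single event, whose probability is bounded by Markov's inequality. The proof needs no analysis of the score function, no entropy bounds and no fourth posterior moments. It also gives slightly more: the coverage tends to one, and in the empirical Bayes case the number of detectable signals need not diverge.

## 1. Introduction

Credible sets are a convenient by-product of a Bayesian analysis, but in sparse models their frequentist validity is delicate. For the horseshoe prior, the basic positive result is a theorem on credible balls by van der Pas, Szabó and van der Vaart [13]. The purpose of this paper is to prove it by elementary means.

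We observe $Y^n=(Y_1,\dots,Y_n)$, where
$$Y_i=\theta_{0,i}+\varepsilon_i,\qquad i=1,\dots,n,$$
the $\varepsilon_i$ are independent standard normal, and at most $p_n=o(n)$ coordinates of $\theta_0$ are nonzero. Given a global parameter $\tau$, the *horseshoe prior* [4] draws the coordinates independently according to
$$\theta_i\mid\lambda_i,\tau\sim N(0,\lambda_i^2\tau^2),\qquad \lambda_i\sim C^+(0,1),$$
where $C^+(0,1)$ is the half-Cauchy law. The parameter $\tau$ is either estimated, for instance by the maximum marginal likelihood estimator (MMLE), or given a prior. Contraction rates were obtained in [11] for fixed $\tau$ and in [12] for both adaptive methods.

Confidence balls cannot adapt to sparsity while covering every sparse vector [9]. Coverage is therefore proved in [13] under a version of the *excessive-bias restriction* of Belitser and Nurushev [3]. The proof there locates the MMLE by the sign of the score, using expansions and uniform laws of large numbers from [12]. It bounds the credible radius from below through second and fourth posterior cumulants and a further entropy argument. The hierarchical case also requires an $\ell_4$-comparison of posterior means.

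We replace these steps by three observations.

1. The marginal likelihood can be located from its values. Constant-factor bounds on the marginal density suffice for this, because the expected log-likelihood of pure noise is minus a Kullback–Leibler divergence, which has a nonnegative integrand.
2. One weighted $L_1$-distance between the empirical and Gaussian tail functions controls all sums over the small coordinates, simultaneously for all $\tau$.
3. The radius can be bounded from below by counting coordinates whose posterior has mass both near zero and near the observation. The bound holds for every centre, so it passes directly to mixtures over $\tau$.

Several ingredients have precedents. The integral representation of the posterior, and bounds close to parts of Lemma D.1, appear in [11, 12]. Treating both adaptive methods through the marginal likelihood follows [12, 13]. The second-order comparison of small means with zero means goes back to Johnstone and Silverman [8], whose analysis underlies the spike-and-slab coverage theorem of [5]. Small-ball bounds are used for credible radii in [2, 3, 10]. The $L_1$-bound for empirical distribution functions is classical (see [6]), and the use of Jensen's inequality in Lemma D.1(iv) resembles an argument in [7].

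Among recent papers, the closest to our first observation is by Wakayama [14]. For polynomial sparsity, that paper locates the posterior of $\tau$ by balancing the gain at strong signals against the cost of excess tail mass at zero coordinates. Other results on the location of $\tau$ are given in [1] for multiple testing and in [15] for prediction. These papers address different questions, and we know of no proof of the coverage theorem other than the original one. We use no result from any of the cited papers.

Section 2 states two lemmas and derives the theorem from them. Appendix A sets up the notation for their proofs, which are in Appendices B and C. The supporting bounds in Appendix D depend only on Appendix A. The marginal credible intervals of [13] are not considered here.

### 1.1. Notation

We write $\Pi_\tau(\cdot\mid Y^n)$ for the posterior given $\tau$ and $\Pi(\cdot\mid Y^n)$ for the hierarchical posterior. The variable $Z$ is standard normal, with density $\varphi$ and distribution function $\Phi$. The norm $\|\cdot\|$ is Euclidean, $\ell_0[p]$ is the set of vectors with at most $p$ nonzero coordinates, and $\tau_n(p)=(p/n)\sqrt{\log(n/p)}$.

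Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on the constants of Assumption 1 below. Inequalities involving $n$ are asserted for $n\ge n_0$. The threshold $n_0$ may depend on the sequence $p_n$ and on any fixed constants, but not on $\theta_0$, $\tau$ or the data.

## 2. Credible balls

### 2.1. Definitions

Fix $\alpha\in(0,1)$. For a posterior distribution $Q$ with mean $\hat\theta$, define $\hat r$ by $Q(\|\theta-\hat\theta\|\le\hat r)=1-\alpha$. The *credible ball* with blow-up factor $L$ is
$$\{\theta:\|\theta-\hat\theta\|\le L\hat r\}.$$
It is denoted by $\hat C_n(L,\hat\tau_n)$ when $Q=\Pi_{\hat\tau_n}(\cdot\mid Y^n)$ for an estimator $\hat\tau_n$, and by $\hat C_n(L)$ when $Q=\Pi(\cdot\mid Y^n)$.

### 2.2. The excessive-bias restriction

Fix constants $A>1$ and $C_s,C>0$.

**Assumption 1** (excessive-bias restriction [13]). There is an integer $1\le q<n$ such that
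$$\sum_{i:\,|\theta_{0,i}|<A\sqrt{2\log(n/q)}}\theta_{0,i}^2\le Cq\log(n/q),\qquad \#\bigl\{i:|\theta_{0,i}|\ge A\sqrt{2\log(n/q)}\bigr\}\ge \frac q{C_s}.\tag{2.1}$$

Let $\Theta[p_n]$ be the set of $\theta_0\in\ell_0[p_n]$ with this property. Let $\tilde p=\tilde p(\theta_0)$ be the count in (2.1) for the smallest admissible $q$, so that $1\le\tilde p\le p_n$. (The requirement $q<n$ is implicit in [13], where $\tilde p\le p_n$ is used.)

Throughout, $\theta_0\in\Theta[p_n]$ and
$$\zeta=\sqrt{2\log(n/\tilde p)},\qquad \tilde\tau=\tau_n(\tilde p)=\frac{\tilde p\,\zeta}{\sqrt2\,n},\qquad T_K=[\tilde\tau/K,\,K\tilde\tau]\quad(K\ge1).$$
Since $p_n=o(n)$, we have $\zeta\to\infty$ and $\tilde\tau\to0$ uniformly in $\theta_0$. In particular, $[\tilde\tau,2\tilde\tau]\subset[1/n,1]$.

The lemmas of this section hold on an event $\Omega_n$, defined in (A.6). By Lemma D.2, its probability tends to one uniformly over $\Theta[p_n]$.

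### 2.3. Empirical Bayes condition and the MMLE

The condition on the estimator is that of [13].

**Condition 1.** For some constant $K>1$, $\ \inf_{\theta_0\in\Theta[p_n]}P_{\theta_0}(\hat\tau_n\in T_K)\to1$.

Let $\psi_\tau$ be the Bayesian marginal density of one observation given $\tau$, and set
$$M_\tau=\sum_{i=1}^n\log\frac{\psi_\tau(Y_i)}{\varphi(Y_i)}.$$
The MMLE is any maximiser of $M_\tau$ over $[1/n,1]$.

**Lemma 2.1.** *For every $D>0$ there is a $K>1$ such that, on $\Omega_n$,*
$$\sup_{\tau\in(0,1]\setminus T_K}M_\tau\le\inf_{\tau\in[\tilde\tau,2\tilde\tau]}M_\tau-D\tilde p .$$
*In particular, the MMLE satisfies Condition 1.*

*Proof.* See Appendix B. ∎

### 2.4. The posterior for given $\tau$

The next lemma says that, for $\tau$ of order $\tilde\tau$, the posterior lies within distance of order $\sqrt{\tilde p}\,\zeta$ from the truth, but does not concentrate in any much smaller ball.

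**Lemma 2.2.** *The following statements hold on $\Omega_n$.*

(i) *For all $\tau\in(0,1]$,*
$$\int\|\theta-\theta_0\|^2\,d\Pi_\tau(\theta\mid Y^n)\lesssim\Bigl(\frac\tau{\tilde\tau}\vee\frac{\tilde\tau}\tau\Bigr)\tilde p\,\zeta^2 .$$

(ii) *For every $K\ge1$ and $\beta>0$ there is a constant $b>0$ such that*
$$\sup_{\tau\in T_K}\ \sup_{m\in\mathbb R^n}\Pi_\tau\bigl(\|\theta-m\|^2\le b\,\tilde p\,\zeta^2\mid Y^n\bigr)\le\beta .$$

*Proof.* See Appendix C. ∎

### 2.5. Main result on adaptive credible balls

**Theorem 2.3.** *Let $p_n=o(n)$. In each of the following cases there are constants $L_0,L_1$ such that the assertion holds for every $L\ge L_0$.*

(i) *If $\hat\tau_n$ satisfies Condition 1, and in particular if it is the MMLE, then*
$$\inf_{\theta_0\in\Theta[p_n]}P_{\theta_0}\Bigl(\theta_0\in\hat C_n(L,\hat\tau_n),\ \ \operatorname{diam}\hat C_n(L,\hat\tau_n)\le L_1L\sqrt{\tilde p\log(n/\tilde p)}\Bigr)\to1 .$$

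(ii) *If $\tau$ has a prior density $\pi_n$ on $[1/n,1]$ with $\pi_n\ge\pi_0$ for a constant $\pi_0>0$, and $c>0$ is fixed, then*
$$\inf_{\theta_0\in\Theta[p_n]:\ \tilde p\ge c\log n}P_{\theta_0}\Bigl(\theta_0\in\hat C_n(L),\ \ \operatorname{diam}\hat C_n(L)\le L_1L\sqrt{\tilde p\log(n/\tilde p)}\Bigr)\to1 .$$

This contains the main result of [13] on adaptive credible balls (Theorem 4.5 of the preprint). There the coverage is asymptotically at least $1-\alpha$, the coverage statement in (i) is restricted to $\tilde p\ge\tilde p_n$ with $\tilde p_n\to\infty$, and $c$ in (ii) must be sufficiently large.

*Proof.* Let $Q$ be the relevant posterior. It suffices to find constants $B,b>0$ such that, with probability tending to one uniformly in $\theta_0$,
$$\int\|\theta-\theta_0\|^2\,dQ(\theta)\le B\tilde p\zeta^2,\qquad \sup_m Q\bigl(\|\theta-m\|^2\le b\tilde p\zeta^2\bigr)<1-\alpha.\tag{2.2}$$
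Indeed, the integral equals $\|\hat\theta-\theta_0\|^2+\int\|\theta-\hat\theta\|^2\,dQ$. The first inequality therefore gives $\|\hat\theta-\theta_0\|^2\le B\tilde p\zeta^2$ and, by Markov's inequality, $\hat r^2\le B\tilde p\zeta^2/\alpha$. The second gives $\hat r^2>b\tilde p\zeta^2$. Thus the ball covers $\theta_0$ when $L\ge\sqrt{B/b}$, and its diameter is at most $2L\sqrt{B\tilde p\zeta^2/\alpha}$.

In case (i), (2.2) holds on $\Omega_n\cap\{\hat\tau_n\in T_K\}$ by Lemma 2.2 with $\beta=(1-\alpha)/2$.

In case (ii), $Q$ is the mixture of the distributions $\Pi_\tau(\cdot\mid Y^n)$ with mixing density proportional to $e^{M_\tau}\pi_n(\tau)$. Take $K$ from Lemma 2.1 with $D=2/c$. On $\Omega_n$,
$$\Pi(\tau\notin T_K\mid Y^n)\le\frac{e^{-D\tilde p}}{\int_{\tilde\tau}^{2\tilde\tau}\pi_n(\tau)\,d\tau}\le\frac{n^{-2}}{\pi_0\tilde\tau}\le\frac1{\pi_0n}.$$
The factor $(\tau/\tilde\tau)\vee(\tilde\tau/\tau)$ is at most $K$ on $T_K$ and at most $n$ on $[1/n,1]$, so its posterior mean is at most $K+1/\pi_0$. Integrating Lemma 2.2(i) gives the first part of (2.2). Integrating Lemma 2.2(ii) with $\beta=(1-\alpha)/2$ bounds the supremum in (2.2) by $\beta+1/(\pi_0n)<1-\alpha$. ∎

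## Appendix A. Notation

Consider one coordinate, drop its index, and put $u=\lambda\tau/\sqrt{1+\lambda^2\tau^2}\in(0,1)$. Given $u$, the observation has density $\sqrt{1-u^2}\,e^{y^2u^2/2}\varphi(y)$. Given $u$ and the observation $y$, the law of $\theta$ is $N(u^2y,u^2)$. A change of variables shows that $u$ has prior density $h_\tau(u)/\sqrt{1-u^2}$, with $h_\tau$ as below. Hence
$$R_\tau(y):=\frac{\psi_\tau(y)}{\varphi(y)}=\int_0^1e^{y^2u^2/2}h_\tau(u)\,du,\qquad h_\tau(u)=\frac2\pi\,\frac{\tau}{u^2+\tau^2(1-u^2)},\tag{A.1}$$
and $u$ has posterior density $e^{y^2u^2/2}h_\tau(u)/R_\tau(y)$. We write $\mathrm E_\tau(\cdot\mid y)$ and $\Pi_\tau(\cdot\mid y)$ for this one-coordinate posterior.

Define
$$G(y)=\int_0^1e^{y^2u^2/2}\,du,\qquad w_\tau=1\wedge\tau G,\qquad w=w_{\tilde\tau}.$$
The function $G$ is even, $1\le G(y)\le e^{y^2/2}$, and $0\le G'(y)\le yG(y)$ for $y\ge0$. Since $1-u\le1-u^2\le2(1-u)$,
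$$G(y)\asymp\frac{e^{y^2/2}}{1+y^2},\qquad \mathrm E\bigl[G(Z)1_{|Z|>y}\bigr]\asymp\frac1{1+y}\qquad(y\ge0).\tag{A.2}$$
Because $e^{\zeta^2/2}=n/\tilde p$, it follows that
$$\tilde\tau G(\zeta)\asymp1/\zeta,\qquad \tilde\tau G(a\zeta)\to\infty\quad\text{for every fixed }a>1.\tag{A.3}$$
We also use that $(1\wedge x)w\le w_{x\tilde\tau}\le(1\vee x)w$ for $x>0$.

Split the coordinates into $I_0=\{i:|\theta_{0,i}|\le\zeta/4\}$ and its complement $I_1$. Let $N(y)=\#\{i\in I_0:|Y_i|>y\}$ and $F_s(y)=P(|Z+s|>y)$, and set
$$V=\int_0^\infty\bigl|N(y)-|I_0|F_0(y)\bigr|\,y\,w(y)\,dy.\tag{A.4}$$
Suppose $f$ is even and locally Lipschitz, with $|f'(y)|\le\gamma\,y\,w(y)$ for almost all $y>0$. Writing $f(Y_i)=f(0)+\int_0^\infty f'(y)1_{|Y_i|>y}\,dy$, and likewise for $f(Z)$, gives
$$\Bigl|\sum_{i\in I_0}f(Y_i)-|I_0|\,\mathrm Ef(Z)\Bigr|\le\gamma V.\tag{A.5}$$
Finally, define
$$\Omega_n=\Bigl\{V\le\tilde p\,\zeta^{-1/4},\ \ \sum_{i\in I_1}\varepsilon_i^2\le\tilde p\,\zeta\Bigr\}.\tag{A.6}$$
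In Appendices B and C we work on $\Omega_n$. We use freely that $|I_1|\lesssim\tilde p$ and hence $|I_0|\asymp n$, by Lemma D.2(i).

## Appendix B. Proof for the marginal likelihood

### B.1. Proof of Lemma 2.1

Since $\mathrm ER_\tau(Z)=1$, the Kullback–Leibler divergence $\kappa(\tau)=-\mathrm E\log R_\tau(Z)$ satisfies
$$\kappa(\tau)=\mathrm E\bigl[R_\tau(Z)-1-\log R_\tau(Z)\bigr],$$
and the integrand is nonnegative. We bound it in both directions using Lemma D.1(i).

If $\tau\ge\tilde\tau$ and $|y|>2\zeta$, then $R_\tau(y)\ge\tilde\tau G(2\zeta)/2\to\infty$. The integrand is then at least $R_\tau/2\ge\tau G/4$, so $\kappa(\tau)\gtrsim\tau/\zeta$ by (A.2).

Conversely, $\log R\ge1-1/R$ shows that the integrand is at most $(R_\tau-1)^2/R_\tau\le8\tau Gw_\tau$. If $\tau\le2\tilde\tau$, then $w_\tau\lesssim1/\zeta$ on $[-\zeta,\zeta]$ by (A.3), and $w_\tau\le1$ elsewhere. Thus $\kappa(\tau)\lesssim\tau/\zeta$ by (A.2).

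Write $\tau=x\tilde\tau\le1$. As $n\tilde\tau/\zeta\asymp\tilde p$, we have shown that
$$|I_0|\kappa(x\tilde\tau)\gtrsim x\tilde p\quad(x\ge1),\qquad |I_0|\kappa(x\tilde\tau)\lesssim\tilde p\quad(x\le2).\tag{B.1}$$

Put $g_i=\tilde\tau G(Y_i)$ and
$$M^*=\sum_{i\in I_1}\log(1\vee g_i),\qquad H(x)=\sum_{i\in I_1}\log\frac{1\vee xg_i}{1\vee g_i}.$$
By Lemma D.1(ii), (A.5) applies to $f=\log R_{x\tilde\tau}$ with $\gamma=2(1\vee x)$. Using Lemma D.1(i) for the coordinates in $I_1$, we obtain, simultaneously for all $0<x\le1/\tilde\tau$,
$$\bigl|M_{x\tilde\tau}-M^*-H(x)+|I_0|\kappa(x\tilde\tau)\bigr|\le2(1\vee x)V+|I_1|\log3.\tag{B.2}$$

For $x\ge1$ we have $0\le H(x)\le|I_1|\log x$. For $x\le1/K$ every term of $H(x)$ is nonpositive. Moreover, by Lemma D.2(iii) and (A.3), at least $\tilde p/2$ indices in $I_1$ have $g_i\ge K$, and each of them contributes at most $-\log K$.

Combine these facts with (B.1), (B.2), $\kappa\ge0$ and $V\le\tilde p\zeta^{-1/4}$. For constants $c_1,c_2>0$ not depending on $K$ or $x$,
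$$\frac{M_{x\tilde\tau}-M^*}{\tilde p}\ \begin{cases}\ \ge-c_1,&1\le x\le2,\\[2pt] \ \le c_1+c_1\log x-c_2x,&x\ge K,\\[2pt] \ \le c_1-\tfrac12\log K,&x\le1/K.\end{cases}$$
For large $K$ the last two bounds are below $-c_1-D$, which proves the inequality. Since $\tilde\tau\in[1/n,1]$, the MMLE then lies in $T_K$ on $\Omega_n$. ∎

## Appendix C. Proofs for the posterior given $\tau$

### C.1. Proof of Lemma 2.2(i)

For $i\in I_1$ we use $(\theta_i-\theta_{0,i})^2\le2(\theta_i-Y_i)^2+2\varepsilon_i^2$. By Lemma D.1(iv), these coordinates contribute at most a multiple of $\tilde p\log(e/\tau)+\tilde p\zeta$. This is of the required order, because $\log(e/\tau)\le\log(e/\tilde\tau)+\tilde\tau/\tau$ and $\log(e/\tilde\tau)\lesssim\zeta^2$.

For $i\in I_0$ we use $(\theta_i-\theta_{0,i})^2\le2\theta_{0,i}^2+2\theta_i^2$. By Lemmas D.2(i) and D.1(ii), these coordinates contribute at most a multiple of
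$$\tilde p\zeta^2+(1\vee\tau/\tilde\tau)\sum_{i\in I_0}f(Y_i),\qquad f(y)=(1+y^2)w(y).$$
For almost all $y>0$ we have $0\le w'(y)\le yw(y)$, and $w'(y)=0$ if $y>2\zeta$, by (A.3). Hence $|f'(y)|\lesssim\zeta^2yw(y)$. Splitting at $\zeta$ and using (A.2),
$$\mathrm Ef(Z)\lesssim\tilde\tau\zeta+\mathrm E\bigl[(1+Z^2)1_{|Z|>\zeta}\bigr]\lesssim\tilde\tau\zeta+\zeta e^{-\zeta^2/2}\lesssim\tilde p\zeta^2/n.$$
Now (A.5) gives $\sum_{i\in I_0}f(Y_i)\lesssim\tilde p\zeta^2+\zeta^2V\lesssim\tilde p\zeta^2$. ∎

### C.2. Proof of Lemma 2.2(ii)

Let $\delta\in(0,1/2]$ be a constant, to be chosen below, and put $J=\{i\in I_0:\delta\zeta\le|Y_i|\le\zeta\}$. Fix $\tau\in T_K$ and $m\in\mathbb R^n$.

Let $i\in J$ and suppose by symmetry that $y=Y_i>0$. Since $y\ge\delta\zeta\ge1$, Lemma D.1(ii) and Markov's inequality give
$$\Pi_\tau(\theta_i>y/8\mid y)\le256\,w_\tau(y)\le256K\tilde\tau G(\zeta)\to0.$$
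Together with Lemma D.1(iii), this shows that each of the half-lines $(-\infty,y/8]$ and $[y/4,\infty)$ has posterior mass at least $w_\tau(y)/20$. One of them is at distance at least $y/16$ from $m_i$. Therefore
$$\Pi_\tau\bigl(|\theta_i-m_i|\ge\delta\zeta/16\mid Y_i\bigr)\ge\frac{w(Y_i)}{20K},\qquad i\in J.\tag{C.1}$$

To sum these bounds, apply (A.5) to
$$f(y)=w(y)\min\{1,\ (|y|-\delta\zeta)_+,\ (\zeta-|y|)_+\},$$
which satisfies $|f'(y)|\le2yw(y)$ for almost all $y>0$. By (A.2) and (A.3),
$$\mathrm Ef(Z)\gtrsim\tilde\tau\int_{\delta\zeta+1}^{\zeta-1}\frac{dy}{1+y^2}\gtrsim\frac{\tilde\tau}{\delta\zeta},$$
with constants not depending on $\delta$. Consequently
$$\sum_{i\in J}w(Y_i)\ge\sum_{i\in I_0}f(Y_i)\ge|I_0|\,\mathrm Ef(Z)-2V\gtrsim\tilde p/\delta.\tag{C.2}$$

Under $\Pi_\tau(\cdot\mid Y^n)$, the count $X=\#\{i\in J:|\theta_i-m_i|\ge\delta\zeta/16\}$ is a sum of independent Bernoulli variables. By (C.1) and (C.2), its mean satisfies $\Lambda\ge c_3\tilde p/(K\delta)$, where $c_3>0$ does not depend on $K$ or $\delta$. Its variance is at most $\Lambda$. Since $\tilde p\ge1$, Chebyshev's inequality gives
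$$\Pi_\tau(X\le\Lambda/2\mid Y^n)\le4/\Lambda\le4K\delta/c_3 .$$
Choose $\delta$ so that the right side is at most $\beta$. If $X>\Lambda/2$, then
$$\|\theta-m\|^2\ge X\Bigl(\frac{\delta\zeta}{16}\Bigr)^2>\frac{c_3\delta}{512K}\,\tilde p\zeta^2 .$$
The assertion follows with $b=c_3\delta/(512K)$. ∎

## Appendix D. Lemmas supporting the coverage results

**Lemma D.1.** *For all $\tau\in(0,1]$ and $y\in\mathbb R$:*

(i) $\frac12(1\vee\tau G(y))\le R_\tau(y)\le3(1\vee\tau G(y))$ *and* $|R_\tau(y)-1|\le2\tau G(y)$;

(ii) $|(\log R_\tau)'(y)|\le2|y|w_\tau(y)$ *and* $\mathrm E_\tau(\theta^2\mid y)\le2(1+y^2)w_\tau(y)$;

(iii) $\Pi_\tau(\theta\ge y/4\mid y)\ge w_\tau(y)/20$ *if* $y>0$;

(iv) $\mathrm E_\tau((\theta-y)^2\mid y)\lesssim\log(e/\tau)$.

*Proof.* The denominator in (A.1) satisfies
$$u^2\vee\tau^2\le u^2+\tau^2(1-u^2)\le1\wedge(u^2+\tau^2).\tag{D.1}$$

(i) The upper bounds in (D.1) give $R_\tau\ge(2/\pi)\tau G$ and
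$$R_\tau(y)\ge R_\tau(0)\ge1-\tfrac2\pi\arctan\tau\ge\tfrac12\vee(1-\tau).$$
Also $R_\tau(0)\le1$, because it is the prior mean of $\sqrt{1-u^2}$. Using the lower bound $u^2$ in (D.1) and expanding the exponential,
$$R_\tau(y)-R_\tau(0)\le\frac{2\tau}\pi\sum_{j\ge1}\frac{(y^2/2)^j}{j!\,(2j-1)}\le\frac{6\tau}\pi\sum_{j\ge0}\frac{(y^2/2)^j}{j!\,(2j+1)}=\frac6\pi\,\tau G(y).$$
These inequalities imply (i).

(ii) Since $u^2h_\tau(u)\le2\tau/\pi$ and $R_\tau\ge1/2$, we have $\mathrm E_\tau(u^2\mid y)\le1\wedge2\tau G(y)\le2w_\tau(y)$. Now use
$$(\log R_\tau)'(y)=y\,\mathrm E_\tau(u^2\mid y),\qquad \mathrm E_\tau(\theta^2\mid y)=\mathrm E_\tau(u^4y^2+u^2\mid y).$$

(iii) The interval $[1/2,1]$ carries at least half of the integral defining $G$, and $h_\tau\ge2\tau/\pi$. Hence, by (i),
$$\Pi_\tau(u\ge1/2\mid y)\ge\frac{\tau G(y)}{\pi R_\tau(y)}\ge\frac{w_\tau(y)}{10}.$$
Given $u\ge1/2$, the variable $\theta$ is normal with mean at least $y/4$, so it exceeds $y/4$ with probability at least $1/2$.

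(iv) By (D.1), $\sup h_\tau/\inf h_\tau\le\tau^{-2}$. Therefore, by (A.2),
$$\mathrm E_\tau\bigl(e^{y^2(1-u^2)/4}\mid y\bigr)\le\tau^{-2}\,\frac{e^{y^2/4}G(y/\sqrt2)}{G(y)}\lesssim\tau^{-2}.$$
Jensen's inequality gives $y^2\,\mathrm E_\tau(1-u^2\mid y)\lesssim\log(e/\tau)$. Finally,
$$\mathrm E_\tau((\theta-y)^2\mid y)=\mathrm E_\tau\bigl(y^2(1-u^2)^2+u^2\mid y\bigr)\le y^2\,\mathrm E_\tau(1-u^2\mid y)+1.\qquad∎$$

**Lemma D.2.** *Uniformly in $\theta_0\in\Theta[p_n]$:*

(i) $|I_1|\lesssim\tilde p$ *and* $\sum_{i\in I_0}\theta_{0,i}^2\lesssim\tilde p\zeta^2$;

(ii) $P_{\theta_0}(\Omega_n^c)\lesssim\zeta^{-1/4}\to0$;

(iii) *on $\Omega_n$, at least $\tilde p/2$ indices $i\in I_1$ satisfy $|Y_i|\ge\frac12(A+1)\zeta$.*

*Proof.* (i) We have $q\le C_s\tilde p\le n/e$, and $x\mapsto x\log(n/x)$ increases on $(0,n/e]$. Thus $q\log(n/q)\lesssim\tilde p\zeta^2$ and $2\log(n/q)\ge\zeta^2-2\log C_s$. By (2.1), there are $\tilde p$ coordinates with $|\theta_{0,i}|\ge(A-o(1))\zeta$, and the squares of the remaining coordinates sum to $O(\tilde p\zeta^2)$. The former belong to $I_1$, and only $O(\tilde p)$ of the latter can exceed $\zeta/4$ in absolute value.

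(ii) For fixed $y$, the count $N(y)$ is distributed as $\sum_{i\in I_0}1\{U_i\le F_{\theta_{0,i}}(y)\}$, with $U_i$ independent and uniform on $[0,1]$. Comparison with the binomial variable $\sum_{i\in I_0}1\{U_i\le F_0(y)\}$ gives
$$\mathrm E_{\theta_0}\bigl|N(y)-|I_0|F_0(y)\bigr|\le\sqrt{nF_0(y)}+\sum_{i\in I_0}\bigl|F_{\theta_{0,i}}(y)-F_0(y)\bigr|.$$
We integrate both terms against $y\,w(y)\,dy$.

For the first term, use $F_0(y)\le e^{-y^2/2}(1\wedge y^{-1})$ and (A.2), and split at $\zeta$. The integral is at most a multiple of
$$\sqrt n\,\tilde\tau\int_0^\zeta\frac{y\,e^{y^2/4}}{1+y^2}\,dy+\sqrt{\frac n\zeta}\int_\zeta^\infty y\,e^{-y^2/4}\,dy\ \lesssim\ \sqrt n\,\tilde\tau\,\frac{e^{\zeta^2/4}}{\zeta^2}+\sqrt{\frac n\zeta}\,e^{-\zeta^2/4}\ \lesssim\ \sqrt{\frac{\tilde p}\zeta}.$$

For the second term, the function $s\mapsto F_s(y)=\Phi(s-y)+\Phi(-s-y)$ is even, with second derivative $\varphi'(s-y)+\varphi'(-s-y)$, and $|\varphi'(v)|\lesssim e^{-v^2/4}$. For $|s|\le\zeta/4$, Taylor's theorem therefore bounds $|F_s(y)-F_0(y)|$ by a multiple of $s^2$ for all $y>0$, and by a multiple of $s^2e^{-y^2/16}$ for $y\ge\zeta/2$. Using $w(y)\le\tilde\tau e^{y^2/2}$ below $\zeta/2$ and $w\le1$ above it,
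$$\int_0^\infty|F_s(y)-F_0(y)|\,y\,w(y)\,dy\lesssim s^2\bigl(\tilde\tau e^{\zeta^2/8}+e^{-\zeta^2/64}\bigr)\lesssim s^2e^{-\zeta^2/64}.$$

By (i) and $\tilde p\ge1$ we conclude that
$$\mathrm E_{\theta_0}V\lesssim\sqrt{\tilde p/\zeta}+\tilde p\zeta^2e^{-\zeta^2/64}\lesssim\tilde p/\sqrt\zeta .$$
Also $\mathrm E_{\theta_0}\sum_{i\in I_1}\varepsilon_i^2=|I_1|\lesssim\tilde p$. Markov's inequality now gives (ii).

(iii) Put $\eta=(A-1)/4$. On $\Omega_n$, at most $\tilde p/(\eta^2\zeta)\le\tilde p/2$ indices in $I_1$ have $|\varepsilon_i|>\eta\zeta$. The $\tilde p$ large coordinates found in (i) satisfy $|\theta_{0,i}|\ge(A-\eta)\zeta$. At least half of them therefore have $|Y_i|\ge(A-2\eta)\zeta=\frac12(A+1)\zeta$. ∎
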